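\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Chen's theorem on Riemannian submersions
from positively curved four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the O'Neill tensor of a nontrivial Riemannian submersion from a compact
positively curved manifold is nonzero wherever the mean curvature vector of the fibers
is longest. This gives a short proof of X.~Chen's nonexistence theorem for Riemannian
submersions from four-manifolds, under a weaker hypothesis on the mean curvature.
\end{abstract}

\section{Introduction}

A Riemannian submersion is a smooth map $\pi:(M,g)\to(N,h)$ whose differential, at each
point, takes the orthogonal complement of its kernel isometrically onto the tangent space
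of $N$. It is called nontrivial if $0<\dim N<\dim M$. Throughout, $M$ and $N$ are
connected and have no boundary.

How large can the fibers be when $M$ has positive curvature? The expected answer,
attributed to Petersen and Wilhelm, was the following.

\medskip
\noindent\textbf{Conjecture 1} {\itshape The fibers of a nontrivial Riemannian submersion
from a compact manifold of positive sectional curvature have smaller dimension than the
base.}
\medskip

This holds when two fibers are totally geodesic, by Frankel's theorem \cite{Fr}. It also
holds under topological assumptions on $M$, by work of Amann and Kennard \cite{AK} and of
Gonz\'alez-\'Alvaro and Radeschi \cite{GR}. Chen \cite{Ch} observed that in dimension four
it would exclude all nontrivial Riemannian submersions. Recently, following Brendle and
Hung \cite{BH}, counterexamples on $S^2\times S^2$ were given in preprints of Cavenaghi,
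Georgiev and Speran\c{c}a \cite{CGS} and of Li and Petersen \cite{LP}. A nonexistence
theorem in dimension four therefore needs some additional hypothesis.

Write $A$ for the O'Neill tensor of $\pi$ and $H$ for the mean curvature vector field of
its fibers. Functions pulled back from $N$, and horizontal lifts of vector fields on $N$,
are called basic. Our subject is the main theorem of \cite{Ch}.

\begin{thm}[Chen]\label{main}
Let $(M^4,g)$ be compact with positive sectional curvature. Then $M^4$ admits no
nontrivial Riemannian submersion for which $\|A\|$ is basic, and none for which $H$ is
basic.
\end{thm}

Chen treats the two cases separately. For basic $\|A\|$ he uses a theorem of Walschap
\cite{Wa}, by which $A$ cannot vanish identically. For basic $H$ he shows, through basic
cohomology, that the mean curvature form is exact. He then rescales the fibers to make
them minimal, computes the curvature of the new metric to see that it stays positive near
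one fiber, and uses second variation to build a hyperplane field on a neighboring fiber.
We know of no other proof in the literature.

We replace all of these steps by one observation: \emph{$A$ is nonzero at every maximum
point of $\|H\|$.} It is proved by a first derivative test in the original metric, and it
settles both cases at once. It also shows that in the second case only the function $\|H\|$
needs to be basic.

Two ingredients are kept from \cite{Ch}: the reduction to a two-dimensional base, and the
use of $A_XY$ as a vector field on a fiber, which Chen applies when $\|A\|$ is basic. Our
one computation, Lemma \ref{ineq}, is a special case of the trace of O'Neill's formula for
mixed curvatures \cite{ON}; we derive it from the definition of curvature. That trace is a
familiar tool. Ranjan \cite{Ra} and Walczak \cite{Wz} integrate formulas of this kind over
$M$, and Pro and Wilhelm \cite[Section 3]{PW} integrate it along horizontal geodesics. Here
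it is instead evaluated at a maximum point of $\|H\|$, in the direction of $H$.

\section{Preliminaries}

Let $\pi:(M,g)\to(N,h)$ be a nontrivial Riemannian submersion with fibers of dimension $k$.
We write $\langle\,,\rangle$ for $g$ and $\nabla$ for its Levi-Civita connection. The
sectional curvature of an orthonormal pair $x,v$ is $K(x,v)=\langle R(v,x)x,v\rangle$,
where $R(V,X)=\nabla_V\nabla_X-\nabla_X\nabla_V-\nabla_{[V,X]}$.

The vertical and horizontal distributions are $\mathcal V=\ker\pi_*$ and
$\mathcal H=\mathcal V^\perp$, and superscripts $v$ and $h$ denote the projections onto
them. For horizontal fields $X,Y$ and local orthonormal frames $\{X_a\}$ of $\mathcal H$
and $\{V_i\}$ of $\mathcal V$, set
$$A_XY=(\nabla_XY)^v,\qquad \|A\|^2=\sum_{a,b}\|A_{X_a}X_b\|^2,\qquad
H=\sum_{i=1}^k(\nabla_{V_i}V_i)^h .$$
We need only the following elementary facts about Riemannian submersions \cite{ON}.

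\begin{enumerate}
\item[(a)] $A_XY$ is tensorial and skew-symmetric in $X,Y$. If $V$ is a vertical field,
then $\langle\nabla_XV,Y\rangle=-\langle V,A_XY\rangle$.
\item[(b)] If $X$ is the horizontal lift of a field $\bar X$ on $N$, then $\nabla_XX$ is
the horizontal lift of $\nabla^N_{\bar X}\bar X$, and $[V,X]$ is vertical for every
vertical field $V$.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

As in \cite{Ch}, the result in dimension four follows from one about submersions onto
surfaces.

\begin{thm}\label{surface}
Let $\pi:(M^m,g)\to(N^2,h)$ be a Riemannian submersion, where $m\geq3$ and $M$ is compact
with positive sectional curvature. Let $F$ be a fiber through a point where $\|H\|$
attains its maximum over $M$. If $\|A\|$ or $\|H\|$ is constant on $F$, then $\chi(F)=0$.
\end{thm}

\begin{Remark}
If $H$ is basic, then so is $\|H\|$. Hence Theorem \ref{surface} contains the general form
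of Chen's result \cite[Theorem 3.1]{Ch}: when $m\geq4$ and the fibers have nonzero Euler
number, neither $\|A\|$ nor $H$ is basic.
\end{Remark}

Let us first deduce Theorem \ref{main}. Let $\pi:M^4\to N$ be a nontrivial Riemannian
submersion, with $M^4$ compact and positively curved. By Myers' theorem the universal cover
$\widetilde M$ is compact, and Poincar\'e duality gives
$\chi(\widetilde M)=2+b_2(\widetilde M)$. Thus $\chi(M)>0$. A submersion from a compact
manifold is a fiber bundle, so $\chi(N)\chi(F)=\chi(M)\neq0$ for every fiber $F$. Closed
manifolds of odd dimension have Euler number zero, so $\dim N=2$. Since $\chi(F)\neq0$,
Theorem \ref{surface} shows that neither $\|A\|$ nor $\|H\|$ is basic. In particular $H$
is not basic. This proves Theorem \ref{main}.

\medskip
The idea behind Theorem \ref{surface} is that positive curvature makes $\|H\|$ increase in
the direction of $H$ at any zero of $A$. The following lemma makes this precise.

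\begin{lem}\label{ineq}
Suppose the O'Neill tensor of a nontrivial Riemannian submersion vanishes at a point $p$.
Then for every unit vector $x\in\mathcal H_p$ and every orthonormal basis $v_1,\dots,v_k$
of $\mathcal V_p$,
$$\langle\nabla_xH,x\rangle\ \geq\ \sum_{i=1}^kK(x,v_i).$$
\end{lem}

\begin{proof}
Extend $\pi_*x$ to a field with constant coefficients in normal coordinates at $\pi(p)$,
and let $X$ be its horizontal lift. By (b), $\nabla_XX=0$ along the fiber through $p$.

Extend the $v_i$ to a local orthonormal frame $V_i$ of $\mathcal V$ by radial parallel
transport for the metric connection $(\nabla\,\cdot\,)^v$ on $\mathcal V$. Then
$(\nabla_xV_i)^v=0$. Since $A$ vanishes at $p$, (a) gives $(\nabla_xV_i)^h=0$ as well.
Hence $\nabla_xV_i=0$, and
$$w_i:=\nabla_{v_i}X=[V_i,X]_p$$
is vertical by (b).

Now compute at $p$. Because $\nabla_XX$ vanishes along the fiber,
$\nabla_{v_i}\nabla_XX=0$, and so
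\begin{align*}
K(x,v_i)&=-\langle\nabla_x\nabla_{V_i}X,v_i\rangle-\langle\nabla_{w_i}X,v_i\rangle\\
&=-x\langle\nabla_{V_i}X,V_i\rangle-\langle\nabla_{v_i}X,w_i\rangle\\
&=x\langle\nabla_{V_i}V_i,X\rangle-\|w_i\|^2 .
\end{align*}
The second line uses $\nabla_xV_i=0$ and the symmetry of the second fundamental form of the
fiber. The third uses $\langle X,V_i\rangle\equiv0$. Summing over $i$ and using
$\nabla_xX=0$, we obtain
$\sum_iK(x,v_i)\leq x\langle H,X\rangle=\langle\nabla_xH,x\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Let $p$ be any maximum point of $\|H\|$ on $M$. There is a unit vector $x\in\mathcal H_p$
with $\langle\nabla_xH,x\rangle=0$. Indeed, if $H_p\neq0$, take $x=H_p/\|H_p\|$; then
$\langle\nabla_xH,x\rangle$ is the derivative of $\|H\|$ in the direction $x$, which is
zero. If $H_p=0$, then $H\equiv0$ and any $x$ will do. Since $K>0$ and $k\geq1$, Lemma
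\ref{ineq} shows that $A$ cannot vanish at $p$. Thus
\begin{equation}\label{key}
A\neq0\ \text{ at every maximum point of }\|H\|.
\end{equation}

It follows that $A$ has no zero on $F$. If $\|A\|$ is constant on $F$, this is because $F$
contains a maximum point of $\|H\|$. If $\|H\|$ is constant on $F$, it is because every
point of $F$ is one.

Finally, lift an orthonormal basis of the plane $T_{\pi(F)}N$ to horizontal fields $X,Y$
along $F$. Then $A_XY$ is a vector field tangent to the closed manifold $F$, and
$2\|A_XY\|^2=\|A\|^2>0$ by (a). The Poincar\'e--Hopf theorem gives $\chi(F)=0$.
\end{proof}

\begin{Remark}
The proof of \eqref{key} does not use $\dim N=2$, so \eqref{key} holds for every nontrivial
Riemannian submersion from a compact positively curved manifold. Moreover, for both
\eqref{key} and Theorem \ref{surface}, the only curvature assumption used is that
$\sum_iK(x,v_i)>0$ for unit horizontal vectors $x$.
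\end{Remark}

\end{document}
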